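\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\sE}{\mathsf E}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Security of quantum key distribution with correlated detector imperfections at quadratic cost}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the Bennett-Brassard 1984 (BB84) protocol with an imperfect source and a largely uncharacterized receiver, which may leak information and may have a quantum memory of unlimited duration. We derive a key rate, secure against general attacks, in which detector efficiency mismatch enters only at second order. Earlier proofs for uncharacterized mismatch lose key at first order. Memory is covered by one further parameter, without discarding rounds or changing the hardware, and for threshold detectors its cost is also of second order. Neither cost grows with channel loss. Explicit attacks show that both leading coefficients are the best possible in a formula of this form.
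\end{abstract}

\maketitle

\section{Introduction}
In quantum key distribution (QKD), Alice and Bob establish a secret key over a channel controlled by an eavesdropper, Eve. A security proof for the BB84 protocol \cite{bb84} applies to real equipment only if it allows for flaws at both ends \cite{gllp}. Mar{\o}y, Lydersen, and Skaar \cite{mls} treated arbitrary flaws that act on each signal separately, and found the asymptotic rate
\begin{equation}\label{mlsrate}
R_Z\geq \eta_Z\frac{q_\ph}{q_Z}\left[1-h\left(\delta_\ph+\frac{\epsilon_Z}{q_\ph\eta_Z}\right)\right]-h(\delta_Z).
\end{equation}
Here $h$ is the binary entropy, $q_Z$ and $q_\ph$ are detection rates, and $\delta_Z$ and $\delta_\ph$ are bit and phase error rates. The parameter $\eta_Z$ limits how far the detectors can be blinded, and $\epsilon_Z$ limits their leakage.

Later work has reached finite key lengths and more refined source models. One line of work bounds the phase error rate in the presence of efficiency mismatch \cite{tupkary,curras,wang,navarrete,sixto}. Another concedes to Eve a fraction of the signals set by the uncertainty in the efficiencies \cite{nahar,wiesemann}. Like \eqref{mlsrate}, these methods lose key in proportion to the mismatch. Tighter rates are known when the efficiencies are fixed and known \cite{bochkov,trushechkin}, and numerically for specific receivers with few modes \cite{zhang}.

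Detector memory is a second difficulty. If the efficiency depends on earlier results, the public list of detection times carries information about the key. The existing treatments assume that the memory lasts for a finite number of rounds after a click, and discard those rounds or switch the detectors off, however weak the effect is \cite{wang,meatcorr}. Receiver leakage has been bounded independently of the channel loss, but its combination with detector memory was left open \cite{leaky}. For completely untrusted devices, memory enables attacks on postselection \cite{sandfuchswolf}, and a recent remedy keeps only one round of each block \cite{sandfuchsrenner}.

In this work we address both problems. We show that the prefactor in \eqref{mlsrate} can be replaced by
\begin{equation}\label{prefactor}
f(\kappa)=\frac{2\kappa}{1+\kappa^2}=1-\frac{(1-\kappa)^2}{1+\kappa^2},\qquad \kappa=\eta_Z\eta_X,
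\end{equation}
where $\eta_X$ is the counterpart of $\eta_Z$ for the other basis. No bound on the phase error rate of the sifted key can give such a quadratic loss at nonzero error rates. We then let the receiver have an arbitrary quantum memory. We restrict only how strongly it affects the detection probability and the leakage, and show that it costs a fixed amount of key per detection. The proof gives composable security against general attacks, with an explicit key length for any number of signals.

Several of our tools are borrowed. Frenkel's integral formula \cite{frenkel} was applied to QKD in \cite{kossmann}, and the reduction to qubits by Jordan's lemma is familiar from device-independent proofs \cite{acin}. Our induction over the rounds uses an identity from entropy accumulation \cite{dfr}, with weights as in \cite{qef,meat}. Charging leakage by a R\'enyi mutual information is due to Arqand, Metger, and Tan \cite{amt}. The source is handled with a quantum coin \cite{gllp,koashi,mls}.

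\section{Protocol}
The protocol has $n$ rounds. In each of them Alice picks the basis $a=X$ with probability $p$, and $a=Z$ otherwise. Her source is described by the unit vectors
\begin{subequations}\label{states}
\begin{align}
\ket{\chi_Z}&=\ket0\ket{\varphi_0}+\ket1\ket{\varphi_1},\\
\ket{\chi_X}&=\ket+\ket{\varphi_+}+\ket-\ket{\varphi_-},
\end{align}
\end{subequations}
with $\ket\pm=(\ket0\pm\ket1)/\sqrt2$. She obtains her bit by measuring the qubit $\mathsf A$ in the basis $a$. The second system, which includes all side channels, goes to Eve. Different rounds are prepared independently, possibly with different states, and we assume that\footnote{This is the property of the source used in the proof in \cite{mls}. A bound on the fidelity of the two emitted density operators alone would not suffice, since it is also met by a source that sends the same two orthogonal states in both bases.}
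\begin{equation}\label{Delta}
\mathrm{Re}\,\langle\chi_Z|\chi_X\rangle\geq1-2\Delta .
\end{equation}

Bob uses a trusted random number generator to pick $b=X$ with probability $p$, and $b=Z$ otherwise. His result $y$ is 0, 1, or ``vacuum''. We put $c=0$ for vacuum and $c=1$ for a detection. At any time after the measurement, $a$, $b$, and $c$ are announced. Bob also announces $y$ if $b=X$, and Alice announces her bit if $a=X$. We call these data the record. Eve may act jointly on all signals, and may use the record of earlier rounds when she prepares Bob's next input.

Alice's bits in the $n_Z$ detected rounds with $a=b=Z$ form the raw key. Her bits in rounds with $a=Z$ and $b=X$ are never used, so we may suppose that she measures these qubits in the $X$-basis. Let $n_\ph$ be the number of detections in those rounds. Let $n_\err$ be the number of them in which her result differs from Bob's. This number is not observed. We write $q_Z$, $q_X$, and $q_\ph$ for the detection rates when $(a,b)$ is $(Z,Z)$, $(X,X)$, and $(Z,X)$. The error rates in the first two cases are $\delta_Z$ and $\delta_X$.

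If the record passes the tests given below, Alice sends an error correction syndrome and a verification tag, both encrypted with earlier key. This consumes $n_Zh(\delta_Z)+o(n)$ bits. If the verification succeeds, they accept, and compress the raw key to $\ell$ bits with a pairwise independent hash function. The key is $\varepsilon$-secret if the unnormalized state of the key and Eve in the case of acceptance is within trace distance $\varepsilon$ of one where the key is uniform and independent of Eve. The rate $R_Z$ is the net number of secret bits per raw key bit when first $n\to\infty$, with $\varepsilon\to0$, and then $p\to0$.

All Hilbert spaces have finite but arbitrary dimension, and no bound depends on the dimension. The function $h$ is in bits. Other entropies are in nats, including $D(\rho\|\omega)=\Tr\rho(\ln\rho-\ln\omega)$.

\section{Efficiency mismatch in the detectors}
We begin with a single round. Let $M_{b,0}$ and $M_{b,1}$ be the operators for Bob's results 0 and 1 on his system $\mathsf B$, and let $E_b=M_{b,0}+M_{b,1}$. In this section we use only that these operators are positive and that
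\begin{equation}\label{mismatch}
\eta_ZE_X\leq E_Z,\qquad \eta_XE_Z\leq E_X,
\end{equation}
where $\eta_Z>0$, $\eta_X\geq0$, and $\kappa=\eta_Z\eta_X\leq1$. Thus we bound the ratio of the detection probabilities in the two bases, and assume nothing about how the bit values are produced.

In \cite{mls} both $E_Z$ and $E_X$ are supported on a nonvacuum subspace, and $\eta_Z$ is the least eigenvalue of $E_Z$ there. This implies the first inequality. The second holds with the least eigenvalue of $E_X$, or with $\eta_X=0$ if that is unknown.

We will bound Eve's uncertainty directly, without constructing a virtual measurement for Bob. For this we need two lemmas. We write $A_+$ and $A_-$ for the positive and negative parts of a Hermitian operator $A=A_+-A_-$ when it appears in parentheses, and define
\begin{equation}\label{sdef}
s(y)=\Big[1-h\Big(\frac{1-y}2\Big)\Big]\ln2=\sum_{j\geq1}\frac{y^{2j}}{2j(2j-1)} ,
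\end{equation}
so that $s''(y)=1/(1-y^2)$.

\begin{lemma}\label{frenkel} (Frenkel \cite{frenkel}).
Let $\tau_0,\tau_1\geq0$, $\tau=\tau_0+\tau_1$, and $\tau'=\tau_0-\tau_1$. Then
\begin{equation}\label{integral}
\sum_{j}D(\tau_j\|\tau/2)=\int_0^1s''(u)\sum_\pm\Tr(\pm\tau'-u\tau)_+\,du .
\end{equation}
\end{lemma}
Proof:
Frenkel's formula for positive operators is
\[
D(\rho\|\omega)=\Tr(\rho-\omega)+\int_{-\infty}^\infty\frac{\Tr((1-t)\rho+t\omega)_-}{|t|(t-1)^2}\,dt .
\]
Insert $\rho=(\tau\pm\tau')/2$ and $\omega=\tau/2$, and add the two equations. The first terms cancel, and only $|1-t|>1$ contributes to the integrals. The substitution $u=1/|1-t|$ gives \eqref{integral}.$\,\square$

Each trace in \eqref{integral} can be bounded by $\Tr(A)_+\geq\Tr PA$, where $0\leq P\leq I$. The operators $P$ may be chosen separately for each $u$ and each sign, and need not belong to a common measurement. The next lemma uses this freedom to remove the first-order loss.

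\begin{lemma}\label{tests}
Let $e^{-\Gamma}I\leq N\leq e^\Gamma I$, $-N\leq Y\leq N$, $m\geq2$, and $\theta=(\cosh2\Gamma)^{-1/2}$. There are operators $0\leq P_\pm(v)\leq I$, vanishing for large $v$, such that
\begin{subequations}\label{testeq}
\begin{gather}
\int_0^\infty(P_+-P_-)\,dv=Y,\label{testa}\\
\int_0^\infty(m-2+2\theta v)(P_++P_-)\,dv+\theta I\leq mN.\label{testb}
\end{gather}
\end{subequations}
\end{lemma}
Proof:
The set of pairs $(N,Y)$ for which \eqref{testeq} can be satisfied is closed under convex combinations and direct sums. It is also closed under $(N,Y)\mapsto(U^\dagger NU,U^\dagger YU)$ for isometries $U$.

Write $N=e^{-\Gamma}A+e^\Gamma(I-A)$ with $0\leq A\leq I$. Then $N=U^\dagger\hat NU$, where $U\psi=\sqrt A\psi\oplus\sqrt{I-A}\psi$ and $\hat N=e^{-\Gamma}I\oplus e^\Gamma I$. The map $U'=\hat N^{1/2}UN^{-1/2}$ is an isometry. Hence $O=U'N^{-1/2}YN^{-1/2}U'^\dagger$ satisfies $-I\leq O\leq I$ and $Y=U^\dagger\hat N^{1/2}O\hat N^{1/2}U$. Such an $O$ is a convex combination of Hermitian operators with eigenvalues $\pm1$.

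We may therefore assume that the eigenvalues of $N$ are $e^{\pm\Gamma}$, and that $Y=N^{1/2}ON^{1/2}$ with $O^2=I$. By Jordan's lemma, $N$ and $O$ split into common blocks of dimension one, and blocks of dimension two in which neither is a multiple of $I$. It suffices to treat one block.

In dimension one, $Y=\pm N$. Take $P_\pm(v)=1$ for this sign and $v\leq N$, and zero in all other cases. Then \eqref{testa} holds, and \eqref{testb} reads $\theta(N^2+1)\leq2N$. This is the true statement $\theta\cosh\Gamma\leq1$.

In dimension two, $\det N=1$, $\det Y=-1$, and $\Tr N^{-1}Y=0$. Let $\sigma_x$ and $\sigma_z$ be Pauli matrices in an eigenbasis of $Y$, so that $Y=C\sigma_zC$ with $C=e^{\phi_z\sigma_z/2}$ and $\phi_z$ real. The positive matrix $C^{-1}NC^{-1}$ has determinant one, and its diagonal entries are equal because $\Tr N^{-1}Y=0$. After adjusting the phase of a basis vector,
\[
N=C(I\cosh\phi_x+\sigma_x\sinh\phi_x)C,\qquad\phi_x\geq0 .
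\]
Taking the trace gives $\cosh\Gamma=\cosh\phi_x\cosh\phi_z$. The number $\vartheta=\theta\cosh\phi_z$ therefore satisfies
\begin{equation}\label{vartheta}
\vartheta^2\cosh2\phi_x=\theta^2(2\cosh^2\Gamma-\cosh^2\phi_z)\leq1 .
\end{equation}
In particular $\vartheta\leq1$, so there is an $L\geq1$ with
\begin{equation}\label{Ldef}
(m-2)L+\vartheta(L^2+1)=m\cosh\phi_x .
\end{equation}
We claim that there are continuous functions $n_z$ and $n_x$ on $[0,L]$, with $n_z^2+n_x^2\leq1$, such that
\begin{equation}\label{curve}
\int_0^L\! n_z\,dt=1,\quad\int_0^L\!(m-2+2\vartheta t)n_x\,dt=m\sinh\phi_x .
\end{equation}

Assume this for the moment. Let $l(t)=\int_0^tn_z$ and
\begin{align*}
R_\pm(t)&=\tfrac12C(I\pm n_z\sigma_z+n_x\sigma_x)C\geq0,\\
v_\pm(t)&=\int_0^t\Tr R_\pm=t\cosh\phi_z\pm l(t)\sinh\phi_z .
\end{align*}
The functions $v_\pm$ are strictly increasing. Set $P_\pm(v_\pm(t))=R_\pm(t)/\Tr R_\pm(t)$, and $P_\pm=0$ beyond $v_\pm(L)$. Then $P_\pm dv=R_\pm dt$, and \eqref{testa} follows from \eqref{curve}. Since $\int_0^L l\,n_z\,dt=1/2$, the integral in \eqref{testb} equals
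\[
C\Big[\int_0^L\!(m-2+2\vartheta t)(I+n_x\sigma_x)\,dt+\theta\sigma_z\sinh\phi_z\Big]C .
\]
Adding $\theta I=C(\vartheta I-\theta\sigma_z\sinh\phi_z)C$ gives exactly $mN$, by \eqref{Ldef} and \eqref{curve}.

It remains to prove the claim. Let $\mathcal I$ be the second integral in \eqref{curve}. It is enough to reach $\mathcal I\geq m\sinh\phi_x$, since $n_x$ can then be scaled down. Put
\[
w=m-2+\vartheta L,\qquad\psi_1=\frac\vartheta L\sqrt{\frac{L^2-1}{w^2+\vartheta^2/3}} .
\]
Since $w\geq\vartheta L$, we have $\psi_1\leq1/2$. Take $n_z=\cos\psi$ and $n_x=\sin\psi$, where $\psi=\psi_0+\psi_1(2t/L-1)$. If $\psi_1=0$, the expressions below are read as limits. From $\sin^2\psi_1\geq\psi_1^2-\psi_1^4/3$ we get
\[
\frac{L^2\sin^2\psi_1}{\psi_1^2}-1\geq\frac{(L^2-1)w^2}{w^2+\vartheta^2/3}\geq0 .
\]
We can therefore choose $\psi_0\in[0,\pi/2)$ with $L\cos\psi_0\sin\psi_1/\psi_1=1$, which is the first condition in \eqref{curve}. Integrating, and using $1/\psi_1-\cot\psi_1\geq\psi_1/3$,
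\begin{align*}
\mathcal I&=w\sqrt{\frac{L^2\sin^2\psi_1}{\psi_1^2}-1}+\vartheta L\Big(\frac1{\psi_1}-\cot\psi_1\Big)\\
&\geq\sqrt{(L^2-1)(w^2+\vartheta^2/3)} .
\end{align*}
Let $e_1=\vartheta L-1$ and $e_2=1-\vartheta^2$. By \eqref{Ldef}, $m\cosh\phi_x=wL+\vartheta$, and so
\begin{equation}\label{gap}
\mathcal I^2-m^2\sinh^2\phi_x\geq\tfrac43\vartheta^2(L^2-1)-4e_1(m+e_1).
\end{equation}
If $e_1\leq0$, the right-hand side is nonnegative. Suppose $e_1>0$. Equation \eqref{vartheta} gives $\vartheta\cosh\phi_x\leq\sqrt{1-e_2/2}\leq1-e_2/4$. Multiplying \eqref{Ldef} by $\vartheta$, we find
\[
e_1(m+e_1)=e_2-m(1-\vartheta\cosh\phi_x)\leq(1-m/4)e_2 .
\]
Consequently
\begin{align*}
3e_1(m+e_1)-e_1(2+e_1)&\leq(3-2/m)\,e_1(m+e_1)\\
&\leq(3-2/m)(1-m/4)e_2\leq e_2,
\end{align*}
where the last step follows from $(3m-4)(m-2)\geq0$. Since $\vartheta^2(L^2-1)=e_2+e_1(2+e_1)$, the right-hand side of \eqref{gap} is again nonnegative.$\,\square$

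Now let $\nu$ be any state of Alice's qubit, Bob's system, and Eve's system $\sE$, and let $\langle\cdot\rangle$ denote expectation in $\nu$. If Bob detects in the $Z$-basis and Alice obtains $z$, Eve is left with the unnormalized state $\nu_z=\Tr_{\mathsf{AB}}[(\proj z\otimes E_Z)\nu]$. Her uncertainty about the key bit, multiplied by the detection probability, is
\begin{equation}
H=-\sum_zD(\nu_z\|\nu_0+\nu_1).
\end{equation}
Errors in the $X$-basis are described by $E_\err=\proj+\otimes M_{X,1}+\proj-\otimes M_{X,0}$.

\begin{lemma}\label{entropy}
Let $0<\delta<1/2$, $x=1-2\delta$, $s_0=s(x)$, and $s_1=s'(x)$. Let $(g_Z,g_X,g)$ be either of
\begin{subequations}\label{triples}
\begin{gather}
\big(f(\kappa)s_0,\ 0,\ 2s_1\sqrt{f(\kappa)\eta_Z/\eta_X}\big),\label{triplea}\\
\big(0,\ \eta_Zs_0,\ 2\eta_Zs_1\big),\label{tripleb}
\end{gather}
\end{subequations}
where the first requires $\eta_X>0$. Put $G=(g_X+g\delta)E_X-gE_\err$. If \eqref{mismatch} holds, then
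\begin{equation}\label{Hbound}
H\geq g_Z\langle E_Z\rangle+\langle G\rangle .
\end{equation}
\end{lemma}
Proof:
We work on the support of $E_Z$, which contains that of $E_X$. Let $\tau_0$ and $\tau_1$ be Bob's unnormalized states when Alice measures $\sqrt{E_Z}\,\nu\sqrt{E_Z}$ in the $X$-basis. The uncertainty relation $H(Z|\sE)+H(X|\mathsf B)\geq\ln2$ \cite{berta}, applied to this state, gives $H\geq\sum_jD(\tau_j\|\tau/2)$. By Lemma \ref{frenkel},
\begin{equation}\label{HJ}
H\geq\int_0^1s''(u)J(u)\,du,
\end{equation}
where $J(u)=\sum_\pm\Tr(\pm\tau'-u\tau)_+$. With $N_y=E_Z^{-1/2}M_{X,y}E_Z^{-1/2}$ we have $\Tr\tau=\langle E_Z\rangle$ and
\begin{equation}\label{traces}
\begin{split}
\Tr(N_0+N_1)\tau&=\langle E_X\rangle,\\
\Tr(N_0-N_1)\tau'&=\langle E_X\rangle-2\langle E_\err\rangle .
\end{split}
\end{equation}

For \eqref{tripleb}, restrict the integral \eqref{HJ} to $u\leq x$, and bound the two traces in $J$ with the operators $\eta_ZN_0\leq I$ and $\eta_ZN_1\leq I$. Since $\int_0^xs''du=s_1$ and $\int_0^xus''du=xs_1-s_0$, this gives \eqref{Hbound}.

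For \eqref{triplea}, note that $J$ is convex and vanishes for $u\geq1$. For $u\geq0$ we can thus write $J(u)=\int(y-u)_+\,d\mathsf m(y)$, with a positive measure $\mathsf m$ on $(0,1]$. The integral in \eqref{HJ} then equals $\int s\,d\mathsf m$. By \eqref{sdef}, $\sqrt s$ is the Euclidean norm of a sequence of nonnegative convex functions on $[0,1]$, and is therefore convex. Its tangent at $x$ gives
\[
s(y)\geq\frac{s_1^2}{4s_0}(y-y_0)_+^2,\qquad y_0=(m-2)\frac{s_0}{s_1},
\]
where $m=xs_1/s_0$. The series \eqref{sdef} shows that $m\geq2$. Hence
\begin{align*}
H&\geq\frac{s_1^2}{2s_0}\int_{y_0}^\infty J(u)\,du\\
&=\theta\sum_\pm\int_0^\infty\Tr\big(\pm s_1\tau'-s_0(m-2+2\theta v)\tau\big)_+dv
\end{align*}
for any $\theta>0$. Take $N=\sqrt{\eta_Z/\eta_X}(N_0+N_1)$ and $Y=\sqrt{\eta_Z/\eta_X}(N_0-N_1)$. By \eqref{mismatch}, Lemma \ref{tests} applies with $e^{-2\Gamma}=\kappa$, that is, with $\theta^2=f(\kappa)$. Bounding the traces with the operators $P_\pm(v)$, we obtain
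\[
H\geq\theta^2s_0\Tr\tau+\theta s_1(\Tr Y\tau'-x\Tr N\tau).
\]
By \eqref{traces} this is \eqref{Hbound}.$\,\square$

If the error rate $\langle E_\err\rangle/\langle E_X\rangle$ is at most $\delta$, Eve's uncertainty per detected bit is thus at least $f(\kappa)[1-h(\delta)]$ bits. The choice \eqref{tripleb} gives the prefactor of \eqref{mlsrate} instead.

\section{Memory and leakage in the detectors}
We now let the receiver carry a quantum memory from round to round. The memory may initially be entangled with Eve. In each round the receiver applies an arbitrary basis-dependent instrument to the incoming system and the memory, so the operators $M_{b,y}$ act on both. The update of the memory is unrestricted, and it may for instance store the entire raw key. After the last round the memory must be erased or kept from Eve.

What we restrict is the effect of the memory on the detection probability. We assume that
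\begin{equation}\label{decomp}
M_{b,y}=\sum_kK_k^\dagger M_{b,y}^kK_k,\qquad y=0,1,
\end{equation}
where $M^k_{b,y}\geq0$, the operators $K_k$ act only on the incoming system, and $\sum_kK_k^\dagger K_k=I$. One may think of $k$ as the photon number, but the receiver need not measure it. For each $k$, the operators $E_b^k=M^k_{b,0}+M^k_{b,1}$ are to satisfy \eqref{mismatch}. In addition there is to be a number $t_k\in[0,1]$ such that each eigenvalue $u$ of $E_Z^k$ obeys
\begin{equation}\label{memory}
2t_k-1\leq u\leq1,\qquad d(u\|t_k)\leq\mu u .
\end{equation}
Here $d(u\|t)=u\ln\frac ut+(1-u)\ln\frac{1-u}{1-t}$. We call $\mu$ the memory parameter. The lower bound on $u$ is automatic if $t_k$ is at most the midpoint of the spectrum.

A receiver without memory that satisfies \eqref{mismatch} has $\mu=0$. To see this, let $K_1=\sqrt{E_Z}$, regarded as a map onto the support of $E_Z$, with $M^1_{b,y}=E_Z^{-1/2}M_{b,y}E_Z^{-1/2}$ and $t_1=1$. Let $K_0=\sqrt{I-E_Z}$, with $M^0_{b,y}=0$ and $t_0=0$. Receivers with memory are evaluated in Sec.~\ref{discussion}.

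For $0<\beta\leq1$ and $\alpha=1+\beta$, define
\begin{equation}
Q(\rho\|\omega)=\Tr\big(\omega^{-\beta/2\alpha}\rho\,\omega^{-\beta/2\alpha}\big)^\alpha ,
\end{equation}
with $Q=\infty$ unless the support of $\omega$ contains that of $\rho$. We use the following standard facts \cite{tomamichel}. The function $Q$ is additive over direct sums and does not increase under channels, so it is jointly subadditive. It is increasing and superadditive in $\rho$, and $Q(\rho\|\omega)\leq\Tr\rho^\alpha\omega^{-\beta}$. For states, the R\'enyi divergence $\beta^{-1}\ln Q$ is nondecreasing in $\beta$, and is at most $\ln r$ if $\rho\leq r\omega$.

After the measurement, the receiver may emit a system to Eve. Let $\mathcal L$ be the channel from the memory to this system, for a given record. We assume that there is a state $\lambda$ such that
\begin{equation}\label{leak}
Q(\mathcal L(\nu)\|\lambda\otimes\nu_\sE)\leq e^{\beta\epsilon_c}
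\end{equation}
for every joint state $\nu$ of the memory and any other system $\sE$. Thus $\epsilon_1$ bounds the leakage after a detection, and $\epsilon_0$ the leakage after a vacuum result. As an example, suppose that a detection causes one of two states $\lambda_0,\lambda_1$ to be emitted, and that their trace distance is $\epsilon$. Both are bounded by $\lambda_0+(\lambda_1-\lambda_0)_+$, so $\epsilon_1=\ln(1+\epsilon)$ will do, however the receiver chooses between them.

The instruments, the decomposition \eqref{decomp}, the numbers $t_k$, and the state $\lambda$ may all vary with the round and with the record so far. Alice and Bob need to know only $\eta_Z$, $\eta_X$, $\mu$, $\epsilon_0$, and $\epsilon_1$.

\begin{lemma}\label{dfr} (Dupuis, Fawzi, and Renner \cite{dfr}).
Let $\rho\geq0$ act on $\mathsf R\sE$, with $Q(\rho_\sE\|\omega)<\infty$. There is a $\nu\geq0$ on $\mathsf R\sE$ with $\Tr\nu=Q(\rho_\sE\|\omega)$ such that
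\[
Q(\Phi(\rho)\|\lambda\otimes\omega)=Q(\Phi(\nu)\|\lambda\otimes\nu_\sE)
\]
for every completely positive map $\Phi$ acting on $\mathsf R$, and every $\lambda\geq0$ on its output space, which may be one-dimensional.
\end{lemma}
Proof:
Let $\tilde\rho=\omega^{-\beta/2\alpha}\rho\,\omega^{-\beta/2\alpha}$ and $\nu=\tilde\rho_\sE^{\,\beta/2}\tilde\rho\,\tilde\rho_\sE^{\,\beta/2}$. Then $\nu_\sE=\tilde\rho_\sE^{\,\alpha}$ and $\nu_\sE^{-\beta/2\alpha}\nu\,\nu_\sE^{-\beta/2\alpha}=\tilde\rho$. These conjugations commute with $\Phi$.$\,\square$

Fix $\delta$, one of the triples \eqref{triples}, and a strictly positive probability distribution $\pi$ on Bob's three results. From the record, Alice and Bob compute
\begin{equation}\label{score}
\begin{split}
S={}&g_Zn_Z+\frac{1-p}pg_Xn_\ph-\mu\sum_{i:\,b_i=Z}c_i\\
&-\sum_i\epsilon_{c_i}+\sum_{i:\,b_i=X}\ln\pi(y_i),
\end{split}
\end{equation}
where $i$ labels the rounds. Let $B=(g_X+g)/\min\{1,\eta_Z\}$ and $V=8e^\mu+4B^2/p$.

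\begin{lemma}\label{finite}
Let $0<\beta\leq\min\{1,p/(2B)\}$ and $0<\varepsilon_2<1$. Suppose that Alice and Bob accept only if $S\geq S_0$, and that the probability that they accept while $n_\err>\delta n_\ph$ is at most $\varepsilon_1$. Then the key is $(\varepsilon_1+\varepsilon_2)$-secret provided
\begin{equation}\label{length}
\ell\ln2\leq S_0-n\beta V-\frac2\beta\ln\frac1{\varepsilon_2}.
\end{equation}
\end{lemma}
Proof:
We give Eve all of Alice's bases, and her bits for $a=X$, at the outset. We give her the rest of the record as soon as it exists. Let $\mathsf K$ hold the raw key, with a zero for each round that contributes no bit.

The quantity $S'=S+\frac{1-p}pg(\delta n_\ph-n_\err)$ is a sum of one term for each round. Let $\rho$ be the state after $i$ rounds, with each history of results weighted by $e^{\beta S'_i/\alpha}$, where $S'_i$ is the sum of the first $i$ terms. We show by induction that there is a normalized state $\omega$ of Eve, classical on the record, with
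\begin{equation}\label{induction}
Q(\rho_{\mathsf K\sE}\|I_{\mathsf K}\otimes\omega)\leq(1+\beta^2V)^i .
\end{equation}
For $i=0$ take $\omega=\rho_\sE$. The left-hand side is a sum over the values of the record and the raw key. Our update of $\omega$ will not depend on the raw key, so in the inductive step we fix both values and work with the corresponding blocks. We first treat a round with $a=Z$, leaving out the leakage and the term $-\epsilon_c$ in $S'$.

Apply to $\rho$ the channel with which Eve produces Bob's input, and then $K_k$. Call the result $\rho^k$. Apply the same operations to $\omega$, trace out Bob's input, and call the result $\omega^k$. Taken together, these maps form a channel on Eve's system, so
\begin{equation}\label{dpi}
\sum_kQ(\rho^k_\sE\|\omega^k)\leq Q(\rho_\sE\|\omega).
\end{equation}
The new $\omega$ has the block $(1-p)\sum_kt_k\omega^k$ for a $Z$-basis detection and $(1-p)\sum_k(1-t_k)\omega^k$ for a $Z$-basis vacuum. For the $X$-basis result $y$ it has the block $p\pi(y)\sum_k\omega^k$. This preserves the trace.

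The new $\rho_{\mathsf K\sE}$ depends on Bob's instrument only through the operators $M_{b,y}$, so it can be computed from \eqref{decomp}. For $b=Z$ there are three outcomes $o$. Vacuum has the operator $I-E_Z^k$, and we put $r_o=1-t_k$ and $F_o=0$. A detection with key bit $z$ has the operator $\proj z\otimes E_Z^k$, and we put $r_o=t_k$ and $F_o=g_Z-\mu$. Let $\rho^k_o$ be Eve's unnormalized state for outcome $o$.

For $b=X$, the factor $\pi(y)^\beta$ from the weight cancels the factor $\pi(y)^{-\beta}$ from $\omega$. We combine the three values of $y$ by superadditivity, and then separate the values of $k$ in both bases by joint subadditivity. The new value of $Q$ is at most
\begin{equation}\label{newQ}
\begin{split}
\sum_k\Big[&(1-p)\sum_oe^{\beta F_o}Q(\rho^k_o\|r_o\omega^k)\\
&+p\,Q\big(\Tr_{\mathsf{AB}}W^k\rho^k\big\|\omega^k\big)\Big].
\end{split}
\end{equation}
Here
\[
W^k=I+(e^{w_0/\alpha}-1)(E_X^k-E^k_\err)+(e^{w_1/\alpha}-1)E^k_\err ,
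\]
with $w_j=\beta\frac{1-p}p(g_X+g\delta-jg)$. We check below that $W^k\geq0$.

By Lemma \ref{dfr}, in each term of \eqref{newQ} we may replace $(\rho^k,\omega^k)$ by $(\nu,\nu_\sE)$, where $\Tr\nu=Q(\rho^k_\sE\|\omega^k)$. By \eqref{dpi} and homogeneity, it suffices to show that the bracket is at most $1+\beta^2V$ for every normalized $\nu$. We drop the index $k$.

Consider the $X$ term, and let $\bar w=\beta B/p\leq1/2$. Since $E_X\leq I/\eta_Z$, both $|w_j|$ and $|w_j|\,\|E_X\|$ are at most $\bar w$. The inequalities $v\leq e^v-1\leq v+v^2$ for $|v|\leq1$ show that $A=\alpha(W-I)$ satisfies
\[
-\bar wI\leq A\leq\beta\tfrac{1-p}pG+\bar w^2I\leq\tfrac32\bar wI .
\]
Thus $W\geq0$, and $W^\alpha\leq e^A\leq I+A+A^2$. Joint subadditivity over the spectral projectors of $W$ gives
\begin{equation}\label{Xterm}
\begin{split}
Q(\Tr_{\mathsf{AB}}W\nu\|\nu_\sE)&\leq\langle W^\alpha\rangle\\
&\leq1+\beta\tfrac{1-p}p\langle G\rangle+4\bar w^2 .
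\end{split}
\end{equation}

For the $Z$ term we use the distribution of Nussbaum and Szko{\l}a \cite{ns}. Let $\nu_o$ have eigenvalues $a_{oj}$ and eigenvectors $\ket{oj}$, and let $\nu_\sE$ have eigenvalues $b_l$ and eigenvectors $\ket l$. Let the random variable $\Theta$ equal $F_o+\ln[a_{oj}/(r_ob_l)]$ with probability $a_{oj}|\langle oj|l\rangle|^2$. Outcomes with $r_o=0$ have probability zero, by \eqref{memory}. Then
\begin{equation}\label{Zterm}
\begin{split}
&\sum_oe^{\beta F_o}Q(\nu_o\|r_o\nu_\sE)\leq\mathbb E\,e^{\beta\Theta}\\
&\qquad\leq1+\beta\,\mathbb E\,\Theta+\beta^2\,\mathbb E(e^\Theta+e^{-\Theta}).
\end{split}
\end{equation}
Writing $\nu_{\rm d}=\nu_0+\nu_1$ for Eve's state after a detection, the mean is
\begin{align*}
\mathbb E\,\Theta={}&(g_Z-\mu)\langle E_Z\rangle-H+D(\nu_{\rm d}\|t\nu_\sE)\\
&+D(\nu_\sE-\nu_{\rm d}\|(1-t)\nu_\sE).
\end{align*}
Decompose the last two terms over the spectral projectors of $E_Z$. By joint subadditivity of $D$ and \eqref{memory}, their sum is at most $\langle d(E_Z\|t)\rangle\leq\mu\langle E_Z\rangle$. Lemma \ref{entropy} now gives
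\begin{equation}\label{mean}
\mathbb E\,\Theta\leq g_Z\langle E_Z\rangle-H\leq-\langle G\rangle .
\end{equation}
To bound the last term of \eqref{Zterm}, note that $d(u\|t)\geq u\ln(u/t)-u$, so \eqref{memory} implies $u\leq e^{1+\mu}t$. It also implies $1-u\leq2(1-t)$. As $g_Z\leq\ln2$, we have $e^{F_o}\nu_o\leq6r_o\nu_\sE$ for every $o$. Therefore
\[
\mathbb E\,e^\Theta=\sum_oe^{F_o}\Tr\nu_o^2(r_o\nu_\sE)^{-1}\leq6 ,
\]
while $\mathbb E\,e^{-\Theta}\leq\sum_oe^{-F_o}r_o\leq2e^\mu$.

Add \eqref{Xterm} and \eqref{Zterm} with the weights $p$ and $1-p$. By \eqref{mean}, the terms linear in $\beta$ have a nonpositive sum, and the total is at most $1+\beta^2V$, as required. For a round with $a=X$ the same calculation applies with a single detection outcome, $g_Z=g_X=g=0$, and $H=0$.

To include the leakage, apply Lemma \ref{dfr} to the actual state after the measurement, with $\mathsf R$ the memory, and replace $\omega$ by $\lambda\otimes\omega$. By \eqref{leak}, each block of $Q$ grows by at most the factor $e^{\beta\epsilon_c}$. The term $-\epsilon_c$ in $S'$ cancels this factor, and \eqref{induction} follows.

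Finally, split the actual state in the case of acceptance into two parts. The part with $n_\err>\delta n_\ph$ contributes at most $\varepsilon_1$ to the trace distance. In the other part, $\rho'$, we have $S'\geq S_0$. Hence $\rho'_{\mathsf K\sE}\leq e^{-\beta S_0/\alpha}\rho_{\mathsf K\sE}$, and
\[
Q(\rho'_{\mathsf K\sE}\|I_{\mathsf K}\otimes\omega)\leq e^{-\beta S_0+n\beta^2V}.
\]
By Dupuis's privacy amplification theorem \cite{dupuis}, for $1<\alpha\leq2$, hashing to $\ell$ bits leaves a trace distance of at most $[2^{\beta\ell}Q(\rho'_{\mathsf K\sE}\|I_{\mathsf K}\otimes\omega)]^{1/\alpha}$ from a uniform, independent key. This statement is homogeneous in $\rho'$, so normalization is not needed. By \eqref{length} the bound is at most $\varepsilon_2$.$\,\square$

\section{Imperfections in the entire system}
Lemma \ref{finite} involves the source only through $\varepsilon_1$. The number $n_\err$ refers to rounds in which Bob really measures in the $X$-basis, so efficiency mismatch plays no part in estimating it. We need a version of the quantum coin argument that remains valid when his measurement depends on the past.

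For a round with $b=X$, let $j=0,1,2$ denote agreement with Alice's $X$-basis result, an error, and vacuum. Let $v_j$ be the number of rounds with $a=b=X$ and outcome $j$, divided by $np^2$. Let $u_0$, $u_1$, and $u_2$ be $(1-\delta)n_\ph$, $\delta n_\ph$, and the number of vacuum results with $(a,b)=(Z,X)$, each divided by $np(1-p)$. For fixed numbers $r_0>r_1>0$ and $r_2>0$, Alice and Bob compute
\begin{equation}
T=\sum_j\big[(1-r_j)u_j+(1-1/r_j)v_j\big]
\end{equation}
from the record. Let $\bar\zeta$ be the largest of the numbers $|1-r_j|/(1-p)$ and $|1-1/r_j|/p$.

\begin{lemma}\label{coin}
Let $0<\Delta'\leq2\bar\zeta$. If \eqref{Delta} holds, the probability that both $T\geq4\Delta+\Delta'$ and $n_\err>\delta n_\ph$ is at most
\begin{equation}\label{eps1}
\varepsilon_1=\exp\left(-\frac{np\Delta'^2}{4\bar\zeta^2}\right).
\end{equation}
\end{lemma}
Proof:
Assign to a round with $b=X$ the value $\zeta=(1-r_j)/(1-p)$ if $a=Z$, and $\zeta=(1-1/r_j)/p$ if $a=X$. Let $\zeta=0$ if $b=Z$. Since $r_0>r_1$, the event $n_\err>\delta n_\ph$ implies $\sum_i\zeta_i\geq npT$.

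Alice may equally well prepare
\[
\sqrt{1-p}\,\ket Z\ket{\chi_Z}+\sqrt p\,\ket X\ket{\chi_X}
\]
in each round, and read $a$ from the first system, the coin, when Bob measures. Let $\Lambda=\proj\psi$, with $\ket\psi=\ket Z/\sqrt{1-p}-\ket X/\sqrt p$. Its expectation in the prepared state is $\|\chi_Z-\chi_X\|^2\leq4\Delta$. For every $r>0$,
\[
\frac{1-r}{1-p}\proj Z+\frac{1-1/r}p\proj X\leq\Lambda ,
\]
because the difference has positive diagonal entries and zero determinant.

When $b=X$, the measurement on the qubit and the receiver that yields $j$ is the same for both values of $a$. For $0<t\leq1/\bar\zeta$ we have $e^{t\zeta}\leq1+t\zeta+t^2\zeta^2$. Hence, whatever the earlier record, the operator that gives the expectation of $e^{t\zeta}$ in one round is bounded by
\[
\Omega=I+tp\Lambda+t^2p\bar\zeta^2I ,
\]
which acts on the coin of that round alone. Neither Eve nor the earlier measurements act on this coin. We can therefore apply the bound to each round in turn, starting with the last, and evaluate $\Omega^{\otimes n}$ in the prepared product state. This gives
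\[
\mathbb E\,e^{t\sum_i\zeta_i}\leq(1+4tp\Delta+t^2p\bar\zeta^2)^n .
\]
Markov's inequality with $t=\Delta'/(2\bar\zeta^2)$ yields \eqref{eps1}.$\,\square$

Lemmas \ref{finite} and \ref{coin} give a secure key length for every $n$, when Alice and Bob test that $S\geq S_0$ and $T\geq4\Delta+\Delta'$. To find the asymptotic rate, suppose that the observed rates approach given values in normal operation. As in \cite{mls}, let $\delta_\ph$ be the largest solution in $[0,1]$ of
\begin{align}
1-2\Delta\leq{}&\sqrt{q_Xq_\ph}\Big[\sqrt{(1-\delta_X)(1-\delta_\ph)}+\sqrt{\delta_X\delta_\ph}\Big]\nonumber\\
&+\sqrt{(1-q_X)(1-q_\ph)} .\label{deltaph}
\end{align}
The right-hand side is maximal at $\delta_\ph=\delta_X$, so $\delta_\ph\geq\delta_X$.

Choose $\delta$ with $\delta_\ph<\delta<1/2$. In the limit, $u$ and $v$ are probability distributions, and $T=2-\sum_j(r_ju_j+v_j/r_j)$. Taking $r_j$ at or near the limit of $\sqrt{v_j/u_j}$ brings $T$ arbitrarily close to $2-2\sum_j\sqrt{u_jv_j}$. This exceeds $4\Delta$ because $\delta>\delta_\ph$, and $r_0>r_1$ because $\delta>\delta_X$. The test on $T$ is therefore passed for some fixed $\Delta'>0$, and $\varepsilon_1\to0$.

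Choose $S_0/n$ slightly below the limit of $S/n$, which is
\[
g_Zq_Z+g_Xq_\ph-(\mu+\epsilon_1)q_Z-\epsilon_0(1-q_Z)+O(p).
\]
With $\beta=n^{-1/2}$ and $\varepsilon_2=\exp(-n^{1/4})$, the corrections in \eqref{length} are $o(n)$. Letting $p\to0$ and $\delta\to\delta_\ph$, and using the better of the two triples \eqref{triples}, we obtain the following theorem.

\begin{theorem}\label{main}
Let Alice's source satisfy \eqref{Delta}. Let Bob's receiver have an arbitrary quantum memory and satisfy \eqref{decomp}, with \eqref{mismatch} and \eqref{memory} for each $k$. Let its leakage satisfy \eqref{leak} for some fixed $\beta>0$. If $q_Z>0$ and the number $\delta_\ph$ given by \eqref{deltaph} is less than $1/2$, then BB84 is secure against general attacks with the asymptotic rate
\begin{align}
R_Z\geq{}&\max\left\{\frac{2\kappa}{1+\kappa^2},\ \eta_Z\frac{q_\ph}{q_Z}\right\}[1-h(\delta_\ph)]-h(\delta_Z)\nonumber\\
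&-\frac1{\ln2}\left(\mu+\epsilon_1+\frac{1-q_Z}{q_Z}\epsilon_0\right),\label{rate}
\end{align}
where $\kappa=\eta_Z\eta_X$. For a receiver without memory, \eqref{mismatch} suffices in place of \eqref{decomp} and \eqref{memory}, and $\mu=0$.
\end{theorem}

\section{Discussion of results}\label{discussion}
We set the leakage to zero until the end of this section. Without memory, \eqref{rate} is never below \eqref{mlsrate}. In the symmetric case $q_\ph=q_Z$ and $\eta_Z=\eta_X=\eta$, the prefactor $\eta$ is replaced by $2\eta^2/(1+\eta^4)$, which is larger for $0.544<\eta<1$. At $\eta=0.9$ it falls short of one by $2.2\%$ instead of $10\%$, and at $\eta=0.99$ by $0.02\%$ instead of $1\%$.

The parameter $\eta_X$ is needed for this gain. If some mode is seen only in the $Z$-basis, Eve can use it on a lossy channel to supply a fraction $1-\eta_Z$ of the raw key by intercept-resend, without causing errors. Memory, on the other hand, needs no new parameter. Suppose that $\eta_Z\Pi\leq E_Z\leq\Pi$ and $E_X\leq\Pi$, as in \cite{mls}, where $\Pi$ projects onto the nonvacuum inputs and acts trivially on the memory. Take $K_1=\Pi$, $K_0=I-\Pi$, $t_1=\eta_Z$, and $t_0=0$. Since $d(u\|t)\leq u\ln(u/t)$ for $u\geq t$, the theorem applies with $\mu=\ln(1/\eta_Z)$.

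For threshold detectors the cost of memory is of second order. Let passive optics route the incoming modes to the detectors. Suppose that each photon independently causes a click with a probability in $[\xi\eta_0,\eta_0]$, and that a dark count or afterpulse occurs with a probability in $[\xi d_0,d_0]$, where $d_0\leq\eta_0<1$. Within these intervals the probabilities may depend in any way on the basis, the detector, the mode, and the entire history of the receiver. Then
\begin{equation}\label{threshold}
\eta_Z=\eta_X=\xi,\qquad\mu=\frac{(\ln\xi)^2}{4\xi(1-\eta_0)}
\end{equation}
are valid parameters, for any number of incoming photons. The values $\eta_0$ and $d_0$ may themselves vary with the record, for instance with the time since the last click. The largest $\eta_0$ is then used in \eqref{threshold}.

To prove \eqref{threshold}, let $K_k$ project onto $k$ photons. The spectrum of $E_b^k$ lies in $[P(\xi),P(1)]$, where $P(\xi)=1-(1-\xi d_0)(1-\xi\eta_0)^k$. If $P$ vanishes identically, take $t_k=0$. Since $P$ is concave and $P(0)=0$, we have $P(\xi)\geq\xi P(1)$, which gives \eqref{mismatch}. Write the $k+1$ factors of $1-P$ as $e^{-2x_j}$, so that $e^{x_j}\leq(1-\eta_0)^{-1/2}$. Because $\sinh$ is superadditive,
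\begin{align*}
\xi P'(\xi)&=(1-P)\sum_j2e^{x_j}\sinh x_j\\
&\leq\frac{2(1-P)\sinh\sum_jx_j}{\sqrt{1-\eta_0}}=\frac{P\sqrt{1-P}}{\sqrt{1-\eta_0}} .
\end{align*}
Let $t_k$ be the midpoint of the interval. The function $1/(P\sqrt{1-P})$ is convex in $P$, so
\[
\frac{P(1)-P(\xi)}{t_k\sqrt{1-t_k}}\leq\int_{P(\xi)}^{P(1)}\frac{dP}{P\sqrt{1-P}}\leq\frac{|\ln\xi|}{\sqrt{1-\eta_0}} .
\]
Now \eqref{memory} follows from $d(u\|t)\leq(u-t)^2/[t(1-t)]$ and $t_k\leq u/\xi$.

We next show how far the prefactor can be improved, using a variant of the time-shift attack \cite{makarov,qi}. Let the source be ideal, and let Bob measure single photons in the ideal bases. There are two modes. The $Z$-basis efficiencies for 0 and 1 are in the ratio $1:\kappa$ in one mode and $\kappa:1$ in the other, and the $X$-basis efficiency is constant. Put $\gamma=(1-\kappa)/(1+\kappa)$.

Eve measures each photon with the two operators $\mathrm{diag}(\sqrt{1\pm z},\sqrt{1\mp z})/\sqrt2$. She attaches a probe whose states for the two bit values have overlap $w$, and forwards the photon in the mode that favors the more probable bit. Then $1-2\delta_X=w\sqrt{1-z^2}$ and $\delta_Z=0$. By sometimes flipping the bit and the mode together, she can produce any other $\delta_Z$ without changing the quantities below. A detected key bit has the bias $z'=(z+\gamma)/(1+\gamma z)$, and her uncertainty about it is
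\begin{equation}\label{attack}
s\Big(\sqrt{z'^2+w^2(1-z'^2)}\Big)-s(z').
\end{equation}
No more secret key than this can be extracted per raw key bit. As $w\to0$, the ratio of \eqref{attack} to $s(1-2\delta_X)$ tends to
\[
\frac{1-z'^2}{1-z^2}\,\frac{s'(z')}{z'} ,
\]
which is $1-2\gamma^2+O(\gamma^4)$ for $z=2\gamma$. Our prefactor is $f(\kappa)=(1-\gamma^2)/(1+\gamma^2)$. Thus no valid prefactor that depends only on $\kappa$ can exceed it by more than $O((1-\kappa)^4)$.

For $w=1$ and $z=0$ there are no errors, and Eve learns about $0.72\gamma^2$ bits per key bit. A quadratic loss is therefore unavoidable even then, although a formula of a different form might reduce our coefficient at small error rates.

The same attack limits every proof that certifies $1-h(e)$ secret bits per raw key bit, with $e$ a bound on the phase error rate of the raw key. For $w=1$, Alice and Bob share a pure state after each detection. No measurement by Bob predicts her $X$-basis result with an error probability below
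\begin{equation}\label{barrier}
\begin{split}
\tfrac12\big(1-\sqrt{1-z'^2}\big)={}&\delta_X+\gamma(1-2\delta_X)\sqrt{\delta_X(1-\delta_X)}\\
&+O(\gamma^2).
\end{split}
\end{equation}
For $0<\delta_X<1/2$, such proofs must lose key at first order, however accurately they estimate $e$.

Table \ref{table} evaluates the formulas for threshold detectors whose efficiencies Eve can vary by $10\%$. The entry for Refs.~\cite{tupkary,curras} uses their asymptotic bound $e\leq(\delta_X+\delta_1)/(1-\delta_2)$, with the values $\delta_1=4(1-\sqrt\xi)$ and $\delta_2=1-\xi$ that their estimates give for equal and negligible dark count rates. The limit on phase error proofs is the left-hand side of \eqref{barrier} for an efficiency ratio of $0.9$. In this example our rate with memory exceeds what such proofs can reach without it.

\begin{table}
\caption{\label{table} Asymptotic rates for an ideal source, $\delta_X=\delta_Z=0.02$, $q_\ph=q_Z$, $\xi=0.9$, and $\eta_0=0.75$. Only the last row allows detector memory.}
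\begin{ruledtabular}
\begin{tabular}{lc}
Method & $R_Z$\\ \hline
Ideal detectors & 0.717\\
Refs.~\cite{tupkary,curras} & 0.047\\
Eq.~\eqref{mlsrate} & 0.631\\
Upper limit for phase error proofs & 0.676\\
Theorem \ref{main}, without memory & 0.698\\
Theorem \ref{main}, with memory, Eq.~\eqref{threshold} & 0.681
\end{tabular}
\end{ruledtabular}
\end{table}

The coefficient of $\mu$ in \eqref{rate} cannot be reduced. Consider an otherwise ideal single-photon receiver whose efficiency in both bases is $t+w$ if its last detected bit was 0, and $t-w$ if it was 1. Here $\kappa=1$, there are no errors, and \eqref{memory} holds with
\[
\mu=\frac{w^2}{2t^2(1-t)}+O(w^3).
\]
Eve forwards every photon and reads the record. The waiting time after each key bit is geometrically distributed with parameter $t\pm w$, and different pairs of bit and waiting time are independent. The Fisher information of the geometric distribution is $1/[t^2(1-t)]$. She therefore learns $\mu+O(w^3)$ nats about each key bit.

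As for leakage, if the receiver emits information only after a detection, then $\epsilon_0=0$ and the cost in \eqref{rate} is independent of the channel loss. In \eqref{mlsrate} the leakage parameter is divided by the detection rate. Loss tolerance was first obtained in \cite{leaky}, and Theorem \ref{main} extends it to receivers of any dimension whose efficiency depends on their memory. The leakage parameters of \cite{mls,leaky} differ from ours, and their bounds can be better in particular cases. Leakage of Bob's basis before the measurement, which is also treated in \cite{leaky}, lies outside our model.

The result has other limits. Bob must choose his basis actively, and \eqref{rate} is reached for strongly biased basis choices. We have not optimized the finite-size terms, and do not claim that \eqref{length} improves on existing proofs for short keys. A dead time that disables one detector while the other stays active gives $\xi=0$, and must still be prevented in hardware. Finally, we have kept the source model of \cite{mls}, which is pessimistic at high loss when more is known about the emitted states \cite{curras}. Lemma \ref{finite} does not use \eqref{Delta} or the independence of the signals. It can be combined with any other estimate of $n_\err$ that holds when Bob's measurement depends on the past.

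\section{Conclusion}
We have derived a secure key rate for BB84 with a basis-dependent source and a receiver that has efficiency mismatch, leakage, and a quantum memory of unlimited duration. The mismatch costs key only at second order, even when Eve controls it, because the entropy can be bounded with tests that do not form a single measurement. The memory costs a fixed amount per detection, determined by its influence on the detection probability. Explicit attacks match the leading coefficients of both terms. Extensions to decoy states and to passive basis choice remain open.

\end{document}
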